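\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}

\title[Log Hochschild homology via traces]{Functoriality of logarithmic Hochschild homology via traces over the Artin fan}
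\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 13D03}
\keywords{log schemes, Hochschild homology, Fourier--Mukai kernels, adjunctions, traces}

\begin{document}

\begin{abstract}
Gyenge, Hablicsek and Herr proved that strong log Fourier--Mukai kernels act functorially on the logarithmic Hochschild homology of smooth proper log pairs. We give a short proof of their theorem, for the same maps. Strong kernels compose on fiber products over the Artin fan, where all projections are smooth. There they have true left adjoints, and the induced map is the composite of a unit, a cyclic rotation and a counit. Functoriality then follows from one diagram. The argument uses only base change, the projection formula and Grothendieck duality, and it works in every characteristic. As applications, we show that the induced maps are additive in distinguished triangles and compatible with the maps on ordinary Hochschild homology.
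\end{abstract}

\maketitle

\section{Introduction}

In \cite{HHL}, building on work of Olsson \cite{Olsson}, Hochschild invariants are attached to a log scheme by forming its diagonal relative to the Artin fan. We recall the case that concerns us.

\begin{definition}
Let $k$ be a field of characteristic $0$. By a \emph{smooth proper log pair} we mean a smooth proper $k$-variety $X$ with a smooth divisor $D_X$, both geometrically connected. The divisor defines a map from $X$ to the Artin fan $\Theta=[\Aff^1/\GG_m]$. Writing $\delta:X\to X\times_\Theta X$ for the diagonal, the \emph{log Hochschild homology} of $X$ is
\[
\HH^{\log}_{-n}(X)=R^n\Gamma(X,\delta^*\delta_*\OO_X).
\]
\end{definition}

Gyenge, Hablicsek and Herr \cite{GHH} study correspondences between two such pairs on the blow-up
\[
X\times^{\log}Y=Bl_{D_X\times D_Y}(X\times Y).
\]
They call a perfect complex $E$ on it a \emph{strong log Fourier--Mukai kernel} if its support misses the strict transforms of $D_X\times Y$ and $X\times D_Y$. Adapting a construction of C\u{a}ld\u{a}raru \cite{Cal}, they associate to $E$ a map $\Psi_E$ on log Hochschild homology, and they prove that it is functorial in $E$.

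Their proof has two substantial parts. The first establishes base change for non-Cartesian squares of sequential blow-ups, by showing that certain fiber products have rational singularities. The second constructs ``non-categorical'' left and right adjoints of $E$. No triangle identities are proved for these, so compatibility with composition is checked separately for each adjoint, for the unit, for the counit, and for the isomorphism relating the two adjoints. This suggests a question.

\medskip
\noindent\textbf{Main Question.}
\emph{Does the functoriality of $\Psi_E$ follow from an actual adjunction?}
\medskip

We show that it does, and obtain a new proof of \cite[Theorems 1 and 4.6]{GHH}.

\begin{mainthm}[Lemma~\ref{lem:compare} and Theorem~\ref{thm:main}]
A strong log Fourier--Mukai kernel $E$ on $X\times^{\log}Y$ determines a canonical map
\[
\phi_E^{HH}:R\Gamma(Y,\delta^*\delta_*\OO_Y)\to R\Gamma(X,\delta^*\delta_*\OO_X),
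\]
and hence a map $\HH_*^{\log}(Y)\to\HH_*^{\log}(X)$. Duality for the diagonal identifies it with $\Psi_E$. The log diagonal induces the identity, and composable strong kernels satisfy
\[
\phi^{HH}_{F\circ E}=\phi^{HH}_E\circ\phi^{HH}_F.
\]
\end{mainthm}

Several remarks in \cite{GHH} point out that strong kernels are the ones supported on $X\times_\Theta Y$, and that base change and relative canonical bundles behave well there. Those remarks serve as motivation for arguments on the compactifications. We carry out the whole proof over $\Theta$, which is possible because duality needs only proper supports. The one real computation is a triangle identity (Proposition~\ref{prop:adjoint}). It shows that the non-categorical left adjoint $E^*$ is a left adjoint. With $\Tr(K)=R\Gamma(\delta^*K)$, the map $\Psi_E$ then becomes
\[
\Tr(\delta_*\OO_Y)\to\Tr(E\circ E^*)\simeq\Tr(E^*\circ E)\to\Tr(\delta_*\OO_X).
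\]
This formula involves a single adjoint. Since adjoints are unique and compose, none of the five compatibilities above has to be checked. We use no result of \cite{GHH}, no base change for blow-ups, and no Hochschild--Kostant--Rosenberg (HKR) theorem.

The formal ideas are known. C\u{a}ld\u{a}raru and Willerton \cite{CW} derive ordinary Hochschild functoriality from adjunctions of kernels. The trace formula above and its composition law belong to the general theory of traces \cite{PS,BZN,HSS}; we prove the small part that we need, without higher categories. Counits of kernels, including properly supported ones, were made explicit by Anno and Logvinenko \cite{AL}. Our triangle identity rests on Verdier's treatment of smooth duality through the diagonal \cite{Verdier}, and related arguments appear for six-functor formalisms in \cite{Zav,HM}. Our contribution is to reduce the theorem of \cite{GHH}, with its particular maps, to this mechanism.

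The trace formula also applies to the two conjectures of \cite[Section 5.2]{GHH}.

\begin{corollary}[Corollaries~\ref{cor:add} and~\ref{cor:ordinary}]
The map $\phi_E^{HH}$, and hence the log Chern character, is additive in distinguished triangles of strong kernels. The natural maps $\HH_*\to\HH_*^{\log}$ intertwine $\phi_E^{HH}$ with the map induced by the pushforward of $E$ to $X\times Y$.
\end{corollary}

Section~\ref{sec:products} moves strong kernels from the blow-ups to products over $\Theta$. Section~\ref{sec:kernels} constructs the trace and the adjunction, and Section~\ref{sec:functoriality} completes the proof. Section~\ref{sec:applications} contains the applications.

\textbf{Conventions:} Varieties are separated and of finite type, and all functors are derived. For a smooth variety $V$, we write $D(V)$ for the bounded derived category of complexes with quasi-coherent cohomology. Pullbacks along projections are often left implicit, and tensor factors are permuted with the Koszul sign rule. An element of a complex of vector spaces means a homogeneous cohomology class.

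\section{Products over the Artin fan}\label{sec:products}

In this section, we remove the blow-ups from the problem. We abbreviate
\[
X_0X_1\cdots X_n=X_0\times_\Theta X_1\times_\Theta\dots\times_\Theta X_n.
\]
This is a scheme, affine over the ordinary product. If $x_i$ is a local equation of $D_{X_i}$, it is given locally by
\begin{equation}\label{eq:chart}
\{x_i=t_ix_0\text{ for }1\le i\le n\}\subset X_0\times\dots\times X_n\times\GG_m^n.
\end{equation}
In particular, $XY$ is given by $y=tx$. Its differentials relative to $X$ are generated by $\Omega^1_Y$ and $dt/t$, with the relation $dy=y\,dt/t$. As $y$ and $dy$ have no common zero, the projection $p:XY\to X$ is smooth, with relative cotangent bundle $\Omega_Y^1(\log D_Y)$. By base change, all projections between these products are smooth. The diagonal $\delta:Y\to YY$ is a section of a projection, so it is a regular closed embedding with conormal bundle $\Omega^1_Y(\log D_Y)$.

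We recall how kernels are composed in \cite{GHH}. The variety $X\times^{\log}Y\times^{\log}Z$ is obtained from $X\times Y\times Z$ by blowing up $D_X\times D_Y\times D_Z$, and then the strict transforms of $D_X\times D_Y\times Z$, $D_X\times Y\times D_Z$ and $X\times D_Y\times D_Z$. Let $v,w,u$ be its projections to $X\times^{\log}Y$, $Y\times^{\log}Z$ and $X\times^{\log}Z$. Then $F\circ E=u_*(v^*E\otimes w^*F)$.

\begin{lemma}\label{lem:strong}
The variety $XY$ is open in $X\times^{\log}Y$, and restriction is an equivalence from strong kernels to perfect complexes on $XY$ with proper support. If $E$ and $F$ are strong, then $F\circ E$ is strong and corresponds to
\begin{equation}\label{eq:convolution}
FE=\pi_{XZ,*}(\pi_{XY}^*E\otimes\pi_{YZ}^*F),
\end{equation}
where the maps are the projections from $XYZ$.
\end{lemma}

\begin{proof}
The blow-up of $\prod X_i$ along $\prod D_{X_i}$ is given locally by $x_iT_j=x_jT_i$ in $\prod X_i\times\PP^n$. By \eqref{eq:chart}, $X_0\cdots X_n$ is the open subset where no $T_i$ vanishes. For $n=1$, its complement is the union of the two strict transforms. This proves the first claim, the inverse equivalence being extension by zero.

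For $n=2$, the three remaining centers are the loci $T_i=T_j=0$. They miss $XYZ$, which is therefore open in the triple log product. On $XYZ$, the maps $v,w,u$ agree with the projections, since they do so away from the divisors. Conversely, on $v^{-1}(XY)\cap w^{-1}(YZ)$ the ratios $y/x$ and $z/y$ are units, so no $T_i$ vanishes. Thus
\[
v^{-1}(XY)\cap w^{-1}(YZ)=XYZ.
\]
It follows that $v^*E\otimes w^*F$ is the extension by zero of $\pi_{XY}^*E\otimes\pi_{YZ}^*F$, which has proper support. Hence $FE$ is bounded coherent with proper support, and $F\circ E$ is its extension by zero. It is perfect because $XZ$ is smooth.
\end{proof}

From now on, we regard a strong kernel as a properly supported perfect complex on $XY$.

\section{Kernels and their adjoints}\label{sec:kernels}

In this section, a \emph{kernel} from $X$ to $Y$ is any object of $D(XY)$. We compose kernels by \eqref{eq:convolution}, and reserve the symbol $\circ$ for composition of morphisms. We put
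\[
1_X=\delta_*\OO_X,\qquad \Tr(K)=R\Gamma(X,\delta^*K)\quad\text{for }K\in D(XX).
\]
Thus $\Tr(1_X)$ is the log Hochschild complex of $X$.

\subsection{Composition and traces}

The usual calculus of kernels works over $\Theta$.

\begin{lemma}\label{lem:calculus}\leavevmode
\begin{enumerate}
\item Kernels form a bicategory with units $1_X$. Composing on either side with a kernel $\delta_*L$ amounts to tensoring with the pullback of $L$.
\item For $E\in D(XY)$ and $G\in D(YX)$, there are natural isomorphisms
\[
\Tr(EG)\simeq R\Gamma(XY,E\otimes G)\simeq\Tr(GE).
\]
We denote their composite by $\sigma$.
\item For $E\in D(XY)$, $F\in D(YZ)$ and $G\in D(ZX)$, the composite
\[
\Tr(FEG)\xrightarrow{\sigma}\Tr(EGF)\xrightarrow{\sigma}\Tr(GFE)
\]
is the map $\sigma$ for the pair $(FE,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the projection formula and Tor-independent base change \cite[Proposition 3.9.4 and Theorem 3.10.3]{Lipman}. Neither requires properness. Every Cartesian square below is Tor-independent, because one of its two defining maps is a projection and hence flat.

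Let $P$ be a bracketing of $E_n\cdots E_1$, where $E_i\in D(X_{i-1}X_i)$, and let $f:X_0\cdots X_n\to X_0X_n$ be the projection. Applying a pullback--pushforward counit for each composition in $P$ gives a \emph{tautological map}
\[
f^*P\to E_1\otimes\dots\otimes E_n.
\]
Its adjoint $P\to f_*(E_1\otimes\dots\otimes E_n)$ is a composite of base change and projection formula maps, so it is an isomorphism. The associators are the unique isomorphisms between bracketings that commute with the tautological maps. Hence all diagrams of associators commute.

The same two formulas identify composition with $\delta_*L$ with tensoring by $L$. In terms of tautological maps, this identification restricts to the relevant diagonal and applies $\delta^*\delta_*L\to L$. That description does not involve the brackets, so it is compatible with the associators. This proves (1).

If $X_0=X_n$, base change along $\delta$ gives
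\[
\Tr(P)\simeq R\Gamma(X_1\cdots X_n,E_1\otimes\dots\otimes E_n).
\]
The right side is unchanged by cyclic permutations, which proves (2). The isomorphism for $n=3$ is obtained from the one for $n=2$ by one more tautological map. Hence each map $\sigma$ in (3) becomes the identity of $R\Gamma(XYZ,E\otimes F\otimes G)$.
\end{proof}

\subsection{Duality}\label{sec:duality}

We use Grothendieck duality in the following form \cite[Theorems 4.8.1, 4.8.3 and 4.9.4]{Lipman}. For morphisms $f:V\to W$ of smooth varieties, there is a pseudofunctor $f^!$, which is right adjoint to $f_*$ for proper $f$ and is restriction for open embeddings. It commutes with flat base change, and $f^!N\simeq f^!\OO_W\otimes f^*N$. If $M$ is perfect with support proper over $W$, extending it by zero to a compactification gives a natural bijection
\[
\textstyle\int_f:\Hom(M,f^!N)\xrightarrow{\sim}\Hom(f_*M,N).
\]
By the construction of the base change and tensor isomorphisms, $\int_f$ commutes with flat base change in $W$ and with tensoring by perfect complexes on $W$. Finally, for a regular embedding $f$ of codimension $d$, the complex $f^!\OO_W$ is the determinant of the normal bundle placed in degree $d$ \cite[Corollary III.7.3]{RD}.

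We first apply this to the diagonal. Put
\[
S_Y=\omega_Y(D_Y)[\dim Y],\qquad \Sigma_Y=\delta_*S_Y,
\]
and let $S_1,S_2$ be the two pullbacks of $S_Y$ to $YY$. We have $\delta^!\OO_{YY}\simeq S_Y^{-1}$, and the resulting isomorphism $\OO_Y\simeq\delta^!S_1$ is adjoint to a map $c_1:1_Y\to S_1$. Define $c_2:1_Y\to S_2$ by
\begin{equation}\label{eq:c}
c_1\otimes\id_{S_2}=\id_{S_1}\otimes c_2:\delta_*S_Y\to S_1\otimes S_2.
\end{equation}
Since $S_1$ and $S_2$ are invertible, $c_2$ is also adjoint to an isomorphism.

An element of $\Tr(K)$ gives a map $1_Y\to\delta_*\delta^*K=1_Y\otimes K$. Following it by $c_1$ or by $c_2$ defines natural maps
\[
\lambda:\Tr(K)\xrightarrow{\sim}\RHom(1_Y,K\Sigma_Y),\qquad
\iota:\Tr(K)\xrightarrow{\sim}\RHom(1_Y,\Sigma_YK).
\]
They are isomorphisms because $\delta^!(S_i\otimes K)\simeq\delta^*K$. Both $\Tr(K\Sigma_Y)$ and $\Tr(\Sigma_YK)$ equal $R\Gamma(Y,S_Y\otimes\delta^*K)$. For an element $s$ of this complex, \eqref{eq:c} gives
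\begin{equation}\label{eq:agree}
\iota(s)=\lambda(s):1_Y\to\Sigma_YK\Sigma_Y.
\end{equation}

Next we consider $p:XY\to X$. On $XYY$, with coordinates $(x,y',y)$, define
\[
\pi(x,y',y)=(x,y),\qquad r(x,y',y)=(y',y),
\]
and let $\Delta:XY\to XYY$ be the section $y'=y$ of $\pi$. For $M\in D(XY)$, we write $M'$ for its pullback along $(x,y')$, and simply $M$ for $\pi^*M$. Flat base change gives $\pi^!\OO=(p^!\OO_X)'$ and a map
\[
c=r^*c_1:\Delta_*\OO\to S_Y'.
\]
The next lemma and its proof are due to Verdier \cite[Theorem 3]{Verdier}.

\begin{lemma}\label{lem:verdier}
There is a canonical isomorphism $p^!\OO_X\simeq S_Y$ on $XY$ under which $\int_\pi c=\id_{\OO}$.
\end{lemma}

\begin{proof}
Since $\pi\Delta=\id$, we have $\OO\simeq\Delta^!\pi^!\OO\simeq\Delta^!\OO\otimes p^!\OO_X$. This isomorphism is adjoint to a map $\Delta_*\OO\to(p^!\OO_X)'$ whose integral is the identity. By flat base change along $r$, the map $c$ is adjoint to an isomorphism $\OO\simeq\Delta^!\OO\otimes S_Y$. Thus $p^!\OO_X$ and $S_Y$ are both tensor inverses of $\Delta^!\OO$, and a unique isomorphism between them matches the two maps out of $\Delta_*\OO$.
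\end{proof}

\subsection{The left adjoint}

Let $E\in D(XY)$ be strong. We regard its dual $E^\vee$ as a kernel from $Y$ to $X$ and, as in \cite{GHH}, put
\[
E^*=E^\vee\Sigma_Y=S_Y\otimes E^\vee,\qquad E^!=\Sigma_XE^\vee=E^\vee\otimes S_X.
\]
By Lemma~\ref{lem:calculus}(2), the coevaluation $\coev\in R\Gamma(XY,E^\vee\otimes E)$ is an element of both $\Tr(EE^\vee)$ and $\Tr(E^\vee E)$. Evaluation gives a map $\ev:E\otimes E^*\to S_Y\simeq p^!\OO_X$.

\begin{definition}\label{def:units}
We set
\[
\eta_E=\lambda(\coev):1_Y\to EE^*,\qquad \eta^!_E=\iota(\coev):1_X\to E^!E.
\]
We let $\epsilon_E:E^*E\to1_X$ be the map adjoint to
\[
\textstyle\int_p\ev:\delta^*(E^*E)=p_*(E\otimes E^*)\to\OO_X.
\]
\end{definition}

\begin{remark}\label{rem:same}
The maps $\eta_E^!$ and $\epsilon_E$ are the non-categorical unit and counit of \cite[Section 3.1]{GHH}. Those are defined on the blow-ups by the same recipes: coevaluation and duality for the diagonal, and evaluation and duality for the projection to $X$. Each map in these recipes has its source or target supported in $XX$ or $XY$, so it is determined by its restriction there. The twist by a strict transform that appears in their counit is trivial on $XY$. Sign conventions for the duality isomorphisms are left implicit in \cite{GHH}; we use those of Section~\ref{sec:duality}.
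\end{remark}

\begin{proposition}\label{prop:adjoint}
The maps $\eta=\eta_E$ and $\epsilon=\epsilon_E$ make $E^*$ left adjoint to $E$. That is,
\[
(E\epsilon)\circ(\eta E)=\id_E,\qquad(\epsilon E^*)\circ(E^*\eta)=\id_{E^*}.
\]
\end{proposition}

\begin{proof}
We have $EE^*=r_*(E^{*\prime}\otimes E)$ and $r^*1_Y=\Delta_*\OO$. By the definition of $\lambda$, the map $\eta$ corresponds under the adjunction $(r^*,r_*)$ to
\[
a:\Delta_*\OO\xrightarrow{\Delta_*\coev}\Delta_*\OO\otimes E^{\vee\prime}\otimes E
\xrightarrow{c\otimes\id}S_Y'\otimes E^{\vee\prime}\otimes E=E^{*\prime}\otimes E.
\]
The kernel $EE^*E$ is the pushforward of $E(x,y')\otimes E^*(y',x')\otimes E(x',y)$ from $XYXY$, where the variables indicate the pullbacks. Restriction to $x'=x$ gives a map
\[
\rho:EE^*E\to\pi_*(E'\otimes E^{*\prime}\otimes E).
\]
We read $\rho$ in the two bracketings.

In the bracketing $(EE^*)E=\pi_*\bigl(E'\otimes r^*r_*(E^{*\prime}\otimes E)\bigr)$, the map $\rho$ is induced by the counit $r^*r_*\to\id$. Hence
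\[
\rho\circ(\eta E)=\pi_*(\id_{E'}\otimes a).
\]
For the bracketing $E(E^*E)$, recall that $\epsilon$ is restriction to $x'=x$ followed by $\int_p\ev$. Thus $E\epsilon$ is $\rho$ followed by $p^*(\int_p\ev)\otimes\id_E$. As integration commutes with flat base change and with tensoring by $E$, we get
\[
E\epsilon=\Bigl(\textstyle\int_\pi(\ev'\otimes\id_E)\Bigr)\circ\rho.
\]
These two formulas and the naturality of $\int_\pi$ give
\[
(E\epsilon)\circ(\eta E)=\textstyle\int_\pi\bigl((\ev'\otimes\id_E)\circ(\id_{E'}\otimes a)\bigr).
\]
In the integrand, $c$ and the evaluation $E'\otimes E^{\vee\prime}\to\OO$ act on different tensor factors, so we may apply $c$ last. What precedes it is $\Delta_*$ of the composite $E\to E\otimes E^\vee\otimes E\to E$ of coevaluation and evaluation, which is the identity. The integrand is therefore $c\otimes\id_E$. Its integral is $\id_E$ by Lemma~\ref{lem:verdier}.

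The second identity follows formally. Let $e=(\epsilon E^*)\circ(E^*\eta)$. The interchange law and the first identity give
\[
(Ee)\circ\eta=(E\epsilon E^*)\circ(\eta EE^*)\circ\eta=\eta.
\]
Write $e=\id_{S_Y}\otimes e_0$ with $e_0:E^\vee\to E^\vee$. Since $\lambda$ is a natural isomorphism, the last equation says that $(e_0\otimes\id_E)\circ\coev=\coev$. Hence $e_0$ is the identity.
\end{proof}

\section{Functoriality of log Hochschild homology}\label{sec:functoriality}

In this section, we rewrite the map of \cite{GHH} as a trace and deduce the main theorem.

Let $E\in D(XY)$ be strong. In \cite[Section 4]{GHH}, a log Hochschild class on $Y$ is represented by an element $\beta\in\RHom(1_Y,\Sigma_Y)$. By Lemma~\ref{lem:strong} and Remark~\ref{rem:same}, the image of $\beta$ defined there is
\[
\Psi_E(\beta):1_X\xrightarrow{\eta_E^!}E^!E\xrightarrow{E^!\beta E}E^!\Sigma_YE=\Sigma_XE^*E\xrightarrow{\Sigma_X\epsilon_E}\Sigma_X.
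\]
The equality in the middle identifies both $E^!\Sigma_Y$ and $\Sigma_XE^*$ with $S_Y\otimes E^\vee\otimes S_X$. We compare $\Psi_E$ with the map
\begin{equation}\label{eq:phi}
\phi_E^{HH}:\Tr(1_Y)\xrightarrow{\Tr(\eta_E)}\Tr(EE^*)\xrightarrow{\sigma}\Tr(E^*E)\xrightarrow{\Tr(\epsilon_E)}\Tr(1_X).
\end{equation}
Both are morphisms in the derived category of vector spaces, where equalities can be checked on cohomology classes.

\begin{lemma}\label{lem:compare}
We have $\Psi_E\circ\iota=\iota\circ\phi_E^{HH}$.
\end{lemma}

\begin{proof}
Let $b\in\Tr(1_Y)$ and $\beta=\iota(b)$. Applying $\beta E:E\to E\otimes S_Y$ to the coevaluation gives an element
\[
s\in R\Gamma(XY,E^\vee\otimes E\otimes S_Y).
\]
Lemma~\ref{lem:calculus}(2) identifies this complex with each of $\Tr(\Sigma_YEE^\vee)$, $\Tr(EE^*)$ and $\Tr(E^*E)$. Using in turn the naturality of $\iota$, the interchange law, and the naturality of $\lambda$, we find
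\[
\iota\bigl(\Tr(\eta_E)b\bigr)=(\Sigma_Y\eta_E)\circ\beta=(\beta EE^*)\circ\eta_E=\lambda(s).
\]
By \eqref{eq:agree}, this means that $\Tr(\eta_E)b=s$. Thus $\phi_E^{HH}(b)=\Tr(\epsilon_E)s$. Two more uses of the naturality of $\iota$, now on $X$, give
\[
\iota\bigl(\Tr(\epsilon_E)s\bigr)=(\Sigma_X\epsilon_E)\circ\iota(s)
=(\Sigma_X\epsilon_E)\circ(E^!\beta E)\circ\eta_E^!=\Psi_E(\beta).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $E\in D(XY)$ and $F\in D(YZ)$ be strong kernels. The map $\phi_E^{HH}$ depends only on the isomorphism class of $E$, and
\[
\phi^{HH}_{FE}=\phi_E^{HH}\circ\phi_F^{HH},\qquad\phi^{HH}_{1_X}=\id.
\]
Consequently, $\Psi_{FE}=\Psi_E\circ\Psi_F$ and $\Psi_{1_X}=\id$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:phi} makes sense for any left adjoint of $E$. Two left adjoints are related by an isomorphism that respects the units and counits, and $\sigma$ is natural. By Proposition~\ref{prop:adjoint}, every left adjoint therefore gives the map $\phi_E^{HH}$. Transporting an adjunction along an isomorphism shows in the same way that isomorphic kernels give the same map.

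We compute $\phi_{FE}^{HH}$ with the composite adjunction. Its left adjoint is $E^*F^*$, its unit is $(F\eta_EF^*)\circ\eta_F$, and its counit is $\epsilon_E\circ(E^*\epsilon_FE)$. Consider the following diagram, in which each arrow is labeled by the map inducing it.
\[
\begin{tikzcd}[column sep=1.8em]
\Tr(1_Z)\ar[r,"\eta_F"]
&\Tr(FF^*)\ar[r,"\sigma"]\ar[d,"\eta_E"]
&\Tr(F^*F)\ar[r,"\epsilon_F"]\ar[d,"\eta_E"]
&\Tr(1_Y)\ar[d,"\eta_E"]\\
&\Tr(FEE^*F^*)\ar[r,"\sigma"]\ar[dr,"\sigma"']
&\Tr(EE^*F^*F)\ar[r,"\epsilon_F"]\ar[d,"\sigma"]
&\Tr(EE^*)\ar[d,"\sigma"]\\
&&\Tr(E^*F^*FE)\ar[r,"\epsilon_F"]
&\Tr(E^*E)\ar[d,"\epsilon_E"]\\
&&&\Tr(1_X)
\end{tikzcd}
\]
The two squares involving $\sigma$ commute by its naturality. The remaining square commutes by the interchange law, and the triangle by Lemma~\ref{lem:calculus}(3). The path along the top and the right side is $\phi_E^{HH}\circ\phi_F^{HH}$. The lowest path is $\phi_{FE}^{HH}$.

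For $E=1_X$, we may use the trivial adjunction, for which all three maps in \eqref{eq:phi} are isomorphisms. Thus $\phi^{HH}_{1_X}$ is invertible. It is idempotent by the composition law, so it is the identity. The statements about $\Psi$ follow from Lemma~\ref{lem:compare}.
\end{proof}

\begin{remark}
In \cite{GHH}, the complexes $\Tr(1_X)$ and $\RHom(1_X,\Sigma_X)$ are identified through HKR isomorphisms rather than through $\iota$. The theorem proves the composition law for the maps $\Psi_E$ themselves, so it holds under either identification.
\end{remark}

\begin{remark}\label{rem:general}
Sections~\ref{sec:kernels} and~\ref{sec:functoriality} use neither the characteristic nor the properness of the pairs. They apply to smooth pairs over any field, and to perfect kernels on $XY$ whose support is proper over $X$. Moreover, the base $\Theta$ enters only through the fact that the fiber products are smooth varieties with smooth projections. With $S_Y=(\delta^!\OO)^{-1}$, the same proofs work over $\operatorname{Spec}k$, and for the varieties $X\times\PP^1$ over $\Theta\times\PP^1$.
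\end{remark}

\section{Applications}\label{sec:applications}

Both applications compare two of the bicategories in Remark~\ref{rem:general}, by means of the following observation.

\begin{lemma}\label{lem:natural}
Let $J$ be a pseudofunctor between two such bicategories. Let $\gamma$ be a natural map between $\Tr(K)$ and $\Tr(JK)$, in either direction, which commutes with $\sigma$. If $E$ has a left adjoint, then $\gamma$ intertwines $\phi_E^{HH}$ and $\phi_{JE}^{HH}$.
\end{lemma}

\begin{proof}
The image under $J$ of an adjunction for $E$ is an adjunction for $JE$, and we may use it to compute $\phi_{JE}^{HH}$. Then $\gamma$ commutes with each of the three maps in \eqref{eq:phi}.
\end{proof}

\subsection{Additivity of the log Chern character}

For a strong kernel $E$ on $XX$, the log Chern character is defined in \cite{GHH} as the image of $1\in\HH_0^{\log}(X)$ under the map induced by $E$. The next statement therefore implies \cite[Conjecture 5.10]{GHH}. Its proof uses the familiar deformation of an extension to a split one over $\PP^1$, as in \cite{BGS}.

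\begin{corollary}\label{cor:add}
If $E_1\to E_2\to E_3\to E_1[1]$ is a distinguished triangle of strong kernels on $XY$, then $\phi_{E_2}^{HH}=\phi_{E_1}^{HH}+\phi_{E_3}^{HH}$. The same holds for $\Psi$.
\end{corollary}

\begin{proof}
The kernel $E_1\oplus E_3$ has the left adjoint $E_1^*\oplus E_3^*$, with diagonal unit and counit. Since $\sigma$ is natural, it induces the map $\phi_{E_1}^{HH}+\phi_{E_3}^{HH}$.

Multiply the connecting map of the triangle by a nonzero section of $\OO_{\PP^1}(1)$ vanishing at $0$, and set
\[
\mathcal E=\operatorname{Cone}\bigl(E_3[-1]\boxtimes\OO(-1)\to E_1\boxtimes\OO\bigr)\in D(XY\times\PP^1).
\]
This is a properly supported perfect kernel over $\Theta\times\PP^1$. Its fibers at $0$ and $1$ are $E_1\oplus E_3$ and $E_2$.

By base change, restriction to a point of $\PP^1(k)$ is a pseudofunctor, and restriction of sections gives a map $\gamma$ as in Lemma~\ref{lem:natural}. On
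\[
\Tr(1_{X\times\PP^1})=\Tr(1_X)\otimes R\Gamma(\PP^1,\OO)=\Tr(1_X),
\]
the map $\gamma$ is the identity for every point, and likewise for $Y$. Hence both fibers induce the map $\phi_{\mathcal E}^{HH}$. The claim for $\Psi$ follows from Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Comparison with ordinary Hochschild homology}

Let $j$ denote the natural maps from products over $\Theta$ to ordinary products. For a strong kernel $E$, the perfect complex $j_*E$ is its pushforward along the blow-down. Formula \eqref{eq:phi} over $\operatorname{Spec}k$ gives a map $\phi^{HH}_{j_*E}:\HH_*(Y)\to\HH_*(X)$. The ordinary diagonal is $j\delta$, so the counit of $j$ gives a natural map
\[
\gamma:\Tr(j_*K)=R\Gamma(X,\delta^*j^*j_*K)\to\Tr(K).
\]
The following is \cite[Conjecture 5.12]{GHH}, with both horizontal maps read through the identification $\iota$.

\begin{corollary}\label{cor:ordinary}
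For every strong kernel $E$ on $XY$, there is a commutative square
\[
\begin{tikzcd}[column sep=large]
\HH_*(Y)\ar[r,"\phi^{HH}_{j_*E}"]\ar[d,"\gamma"']&\HH_*(X)\ar[d,"\gamma"]\\
\HH_*^{\log}(Y)\ar[r,"\phi_E^{HH}"]&\HH_*^{\log}(X).
\end{tikzcd}
\]
\end{corollary}

\begin{proof}
The variety $XYZ$ is the fiber product of $XY\times Z$ and $X\times YZ$ over $X\times Y\times Z$. This square is Tor-independent, because $XY$ is flat over $Y$. The K\"unneth formula \cite[Theorem 3.10.3]{Lipman} gives $j_*E\otimes j_*F\simeq j_*(E\otimes F)$ on $X\times Y\times Z$, and hence
\[
(j_*F)(j_*E)\simeq j_*(FE).
\]
This isomorphism is characterized by its compatibility with the tautological maps and the counits $j^*j_*\to\id$. It therefore respects the associators and unit isomorphisms of Lemma~\ref{lem:calculus}. As $j_*1_X$ is the structure sheaf of the ordinary diagonal, $j_*$ is a pseudofunctor.

On the trace of a composite of two kernels $E$ and $G$, the map $\gamma$ becomes
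\[
R\Gamma(X\times Y,j_*E\otimes j_*G)\to R\Gamma(XY,E\otimes G),
\]
given by pullback along $j$ and the two counits. This is symmetric in $E$ and $G$, so $\gamma$ commutes with $\sigma$. Now apply Lemma~\ref{lem:natural}.
\end{proof}

\end{document}
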